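\documentclass[oneside,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumerate}

\newcommand{\pow}{\mathscr{P}}
\newcommand{\Bai}{{}^\omega\omega}
\newcommand{\Can}{{}^\omega 2}
\newcommand{\Hil}{{}^\omega[0,1]}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\restr}[2]{#1\restriction #2}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\col}{\operatorname{col}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
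\newtheorem{claim}{Claim}[theorem]
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finite level reducibilities and infinite dimension]{Finite level
Borel reducibilities on infinite-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motto Ros, Schlicht and Selivanov proved that the
$\bDelta^0_\xi$-reductions semi-well-order the Borel subsets of any
quasi-Polish space when $\xi\geq\omega$, and left open whether $\omega$
can be lowered. We show that it cannot. On the Hilbert cube, on the Scott
domain, and on every other quasi-Polish space containing a strongly
infinite-dimensional compactum, each finite level $n\geq3$ gives
antichains of size continuum and infinite descending chains, already
among the sets of finite Borel rank. We also construct a compactum which
is not countable-dimensional and on which all levels $\xi\geq3$ give
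semi-well-orders.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a topological space and $\F$ a monoid of functions from $X$ to
itself. A set $A\subseteq X$ is \emph{$\F$-reducible} to $B\subseteq X$,
in symbols $A\leq_\F B$, if $A=f^{-1}(B)$ for some $f\in\F$. This preorder
is useful as a measure of complexity when it is close to a well-order.
Following \cite{MRSS}, call the $\F$-hierarchy on $X$ \emph{very good} if
the Borel sets are semi-well-ordered by $\leq_\F$, that is, if $\leq_\F$
is well-founded on them and any two of them satisfy $A\leq_\F B$ or
$\neg B\leq_\F A$. Call it \emph{very bad} if among the Borel sets there
are both infinite antichains and infinite descending chains.

On the Baire space one gets very good hierarchies from the continuous
functions (Wadge, Martin), from the Borel functions \cite{AM}, from each
class $\D_\xi$ of functions whose preimages preserve $\bSigma^0_\xi$
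\cite{MR09}, and from the Baire reductions \cite{MR10}. On other spaces
continuous functions are too scarce. The order $\pow(\omega)/\mathrm{fin}$
embeds into the Wadge degrees of the real line \cite{IST}, and the Wadge
order is not a well-quasi-order on any Polish space of positive dimension
\cite{Sch} or on the Scott domain \cite{DV}.

Motto Ros, Schlicht and Selivanov \cite{MRSS} asked how much
discontinuity is needed to repair this. They defined $\alpha_X$ as the
least ordinal such that the $\D_\xi$-hierarchy on $X$ is very good
whenever $\alpha_X\leq\xi<\omega_1$. They proved that
$\alpha_X\leq\omega$ for every quasi-Polish $X$, that $\alpha_X\leq3$ if
$X$ has a transfinite inductive dimension (for Polish $X$ this means that
$X$ is countable-dimensional), and that the value $3$ is attained by the
Euclidean spaces. This left open whether the bound $\omega$ is sharp, and
in particular what happens on the two universal spaces, the Hilbert cube
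and the Scott domain. The bound $3$ comes from an isomorphism of finite
level with the Baire space. By Kihara and Pauly \cite{KP} there are
uncountably many types of Polish spaces under such isomorphisms, but this
does not determine their hierarchies, and to our knowledge no space with
$\alpha_X>3$ was known. Our main result is the following.

\begin{theorem}\label{thmain}
Let $X$ be a quasi-Polish space containing a strongly
infinite-dimensional compactum, and let $3\leq n<\omega$. There are sets
$A_S\subseteq X$, for $S\in\bDelta^0_n(\Can)$, all belonging to one finite
Borel class, such that
\[ A_S\leq_{\D_n}A_T\iff S\subseteq T. \]
Hence the $\D_n$-hierarchy on $X$ is very bad, and $\alpha_X=\omega$.
\end{theorem}

This applies to the Hilbert cube, the Scott domain, the Urysohn space and
every separable Banach space of infinite dimension. For these spaces we
will also embed every Borel preorder into the $\D_n$-hierarchy. In view
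of \cite{Sch}, one might now guess that a Polish space has finite
$\alpha_X$ only if it is countable-dimensional. This is false.

\begin{theorem}\label{thexample}
There is a compactum $X$ which is not countable-dimensional and satisfies
$\alpha_X\leq3$.
\end{theorem}

The method resembles the proof of the Strong Decomposition Theorem in
Motto Ros' paper \cite{MR10}. In that proof, a set which cannot be
decomposed keeps its degree on one piece of each bounded partition. By
taking finer and finer partitions one obtains a family of limit points
indexed by $\Can$, and the Borel ranks are kept bounded at each step. Our
construction has ``being essential'', in the sense of dimension
theory, in place of ``keeping the degree''. The outcome is a Cantor set on
which a given reduction either collapses many points or reveals its own
code, and this allows a Borel diagonalization against all reductions. The
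Strong Decomposition Theorem itself is used for Theorem \ref{thexample}.

In Section \ref{secprel} we fix the notation and state the results that
we quote. The Cantor sets are built in Section \ref{secess}, and the
diagonalization is carried out in Section \ref{secrigid}. Section
\ref{secbad} contains the proof of Theorem \ref{thmain} and of its
extensions, and Section \ref{secgood} that of Theorem \ref{thexample}.

\section{Preliminaries}\label{secprel}

We work in $\mathsf{ZFC}$, and refer to \cite{Kec} for descriptive set
theory and to \cite{Eng} for dimension theory. Sections of a set $B$ in a
product are denoted by $B_z$, and $\bN_s$ is the basic clopen set
determined by $s$. A \emph{compactum} is a compact metrizable space.
Quasi-Polish spaces carry the Borel hierarchy of \cite{dB}, which agrees
with the usual one on metrizable subspaces. We only need to know that a
compactum contained in a quasi-Polish space is a $\bPi^0_2$ subset of it
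\cite{dB}.

A function between two spaces is in $\D_\xi$ if the preimage of every
$\bSigma^0_\xi$ set is $\bSigma^0_\xi$. It is in $\D^\W_\xi$ if it is
continuous on each piece of a countable $\bDelta^0_\xi$-partition of its
domain. We write $\W$ for the continuous functions, and use $\leq_\F$ also
between subsets of different spaces. The class $\D_\xi$ is closed under
composition and under gluing along countable $\bDelta^0_\xi$-partitions,
so $\D^\W_\xi\subseteq\D_\xi$. The following partial converse is due to
Motto Ros \cite{MR13} and to Pawlikowski and Sabok \cite{PS}. In this form
it is the case $m=n$ of \cite[Theorem 1.1]{GKN}.

\begin{theorem}\label{thdec}
Let $E$ be an analytic subset of a Polish space, $Y$ a Polish space and
$1\leq n<\omega$. Every $f\colon E\to Y$ in $\D_n$ is in $\D^\W_{n+1}$.
\end{theorem}

A separable metrizable space is \emph{countable-dimensional} if it is a
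countable union of zero-dimensional subspaces. Given a compactum $K$ and
pairs $(I^+_i,I^-_i)$, $i\in\omega$, of disjoint closed subsets of $K$,
put
\[ H_i=\{h\in C(K)\mid h>0\text{ on }I^+_i\text{ and }h<0\text{ on }I^-_i\}. \]
This is a nonempty open subset of $C(K)$, and the zero sets of its members
are exactly the closed sets separating $I_i^+$ from $I_i^-$. The
compactum is \emph{strongly infinite-dimensional} if the pairs can be
chosen so that the functions of any sequence in $\prod_iH_i$ have a common
zero. By Brouwer's theorem, the Hilbert cube $\Hil$ with its pairs of
opposite faces is an example.

To keep track of Borel ranks we use the bounded families of \cite{MR10}.

\begin{defin}
Let $3\leq\xi<\omega_1$ be fixed. A subset of a Polish space is
\emph{tame} if it is $\bSigma^0_\eta$ for some $\eta<\xi\cdot\omega$. A
function between Polish spaces is \emph{tame} if it is
$\bSigma^0_\eta$-measurable for some such $\eta$. A countable family of
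sets or functions is \emph{tame} if one $\eta$ works for all its members.
\end{defin}

For finite $\xi$, tame just means of finite class. The composition of
functions of Baire classes $\mu$ and $\nu$, applied in this order, has
class $\mu+\nu$, and $\xi\cdot\omega$ is closed under addition (see
\cite[Section 6]{MR10}). Consequently tameness is preserved by any finite
number of Boolean operations, quantifications and minimizations over
$\omega$, and substitutions of tame functions.

The remaining facts are needed only in Section \ref{secgood}. The
$\W$-hierarchy and the $\D_n$-hierarchies on $\Bai$ are very good
\cite{MR09}. The next statement is the Strong Decomposition Theorem
\cite[Theorem 4.6]{MR10} for $\D_n$, a case which goes back to
\cite{MR09}. For Borel sets it requires only Borel determinacy.

\begin{theorem}\label{thSDP}
If $B\subseteq\Bai$ is Borel, $B\notin\bDelta^0_n$ and
$B\leq_{\D_n}\neg B$, then there is a $\bDelta^0_n$-partition
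$\seq{D_i}{i\in\omega}$ of $\Bai$ with $B\cap D_i<_{\D_n}B$ for all $i$.
\end{theorem}

We will also use the Expansion Theorem, which originates in the work of
Wadge and Louveau \cite{Lou}. A complete proof is in \cite{CMM}.

\begin{theorem}\label{thexp}
Let $B\subseteq\Bai$ be Borel with $B\nleq_\W\neg B$, and let
$\Gamma=\{B'\subseteq\Bai\mid B'\leq_\W B\}$. Suppose that
$\bigcup_i(B_i\cap D_i)\in\Gamma$ whenever $B_i\in\Gamma$ and
$\seq{D_i}{i\in\omega}$ is a $\bDelta^0_n$-partition of $\Bai$. Then for
some $C\subseteq\Bai$,
\[ \Gamma=\{g^{-1}(C)\mid g\colon\Bai\to\Bai\text{ is }
\bSigma^0_n\text{-measurable}\}. \]
\end{theorem}

\section{Essential sets and Cantor schemes}\label{secess}

Let $K$ be a compactum with pairs $(I_i^+,I_i^-)$ and sets $H_i$ as above.

\begin{defin}
Let $L\subseteq K$ be closed and $N\subseteq\omega$ infinite. A
\emph{witness against $(L,N)$} is a family $\seq{h_i}{i\in J}$, with
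$J\subseteq N$ finite and $h_i\in H_i$, which has no common zero in $L$.
The set $L$ is \emph{$N$-essential} if there is no such witness.
\end{defin}

An $N$-essential set is nonempty (take $J=\emptyset$). By compactness it
contains a common zero of $\seq{h_i}{i\in J}$ also when $J\subseteq N$ is
infinite. The following properties are standard, see \cite{RSW}.

\begin{lemma}\label{lemess}
\begin{enumerate}[a)]
\item Let $\Omega$ be metrizable and $\cL\subseteq\Omega\times K$ closed.
A witness against $(\cL_p,N)$ is also a witness against $(\cL_{p'},N)$ for
all $p'$ near $p$. Thus $\{p\mid\cL_p\text{ is }N\text{-essential}\}$ is
closed.
\item The intersection of a decreasing sequence of $N$-essential sets is
$N$-essential.
\item If $L$ is $N$-essential, $N'\subseteq N$ is infinite,
$J\subseteq N\setminus N'$ and $h_i\in H_i$ for $i\in J$, then
$L\cap\bigcap_{i\in J}h_i^{-1}(0)$ is $N'$-essential.
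\item If an $N$-essential set $L$ is covered by countably many closed sets
$C_j$, and the sets $N_j\subseteq N$ are infinite and pairwise disjoint,
then $L\cap C_j$ is $N_j$-essential for some $j$.
\item If the union of two disjoint closed sets is $N$-essential, so is one
of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts a) and b) follow from the compactness of the set of common zeros,
and c) is immediate. If d) failed, we could choose a witness against each
$(L\cap C_j,N_j)$. All these functions would have a common zero in $L$,
and this point would lie in no $C_j$. For e), take witnesses
$\seq{h_i}{i\in J}$ and $\seq{h'_i}{i\in J}$ against the two sets, adding
functions if necessary to have the same $J$. If
$\theta\colon K\to[0,1]$ is continuous, equal to $1$ on the first set and
to $0$ on the second, then the functions
$\theta h_i+(1-\theta)h_i'\in H_i$ form a witness against the union.
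\end{proof}

From now on $\Can$ is identified with a compact subset of the interval
$(0,1)$.

\begin{lemma}\label{lemfibres}
Every strongly infinite-dimensional compactum contains a compactum $K$,
with pairs $(I_i^+,I_i^-)$ and a continuous $\pi\colon K\to\Can$, such
that every fibre $K_z=\pi^{-1}(z)$ is $\omega$-essential.
\end{lemma}

\begin{proof}
Let $u$ be a Urysohn function for the first pair of the given compactum,
let $K=u^{-1}(\Can)$ and $\pi=\restr{u}{K}$, and take the traces on $K$ of
the other pairs. By Tietze's theorem, a continuous function on $K$ with
the right signs on such a trace extends to one with the right signs on the
whole pair. Now apply Lemma \ref{lemess}c) to the function $u-z$.
\end{proof}

We fix such $K$ and $\pi$ for the rest of the paper, together with a dense
sequence $\seq{\varphi_k}{k\in\omega}$ in $C(K)$. Notice that
\begin{equation}\label{eqsep}\tag{$\star$}
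\text{if $y\in U$ and $U\subseteq K$ is open, then some $\varphi_k$ is
$<0$ at $y$ and $>1$ off $U$.}
\end{equation}

The next proposition says that each fibre contains a Cantor set on which
countably many prescribed partial continuous maps into $\Can$ have finite
range. It is related to the theorem of Banakh and Cauty \cite{BC} that the
Hilbert cube is not a countable union of hereditarily disconnected sets.
We need the Cantor set to depend on the fibre in a way which is of finite
class. To achieve this, we postpone the infinitary choices by means of a
compact parameter, as in forcing with $\Pi^0_1$ classes \cite{JS}.

\begin{proposition}\label{propcantor}
Let $E^0_{m,k},E^1_{m,k}$, for $m,k\in\omega$, be closed sets with
$E^0_{m,k}\cup E^1_{m,k}=K$. There is a $\bSigma^0_4$-measurable
$c\colon\Can\times\Can\to K$ such that each $c_z=c(z,\cdot)$ is an
embedding of $\Can$ into $K_z$, and for all $z$, $m$ and
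$s\in{}^{m+1}2$ one of the following holds:
\begin{enumerate}[i)]
\item $c_z(\bN_s)\subseteq E^0_{m,k}\cap E^1_{m,k}$ for some $k$;
\item for every $k$, the set $c_z(\bN_s)$ misses $E^0_{m,k}$ or misses
$E^1_{m,k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enumerate ${}^{<\omega}2$ by increasing length as $s_0,s_1,\dotsc$. Let
$V$ be the space of sequences $v=\seq{v_l}{l\geq1}$ of elements of $\Can$,
and let $\Omega=\Can\times V$, with points $p=(z,v)$. A \emph{condition}
is a pair $(\cL,N)$ with $\cL\subseteq\Omega\times K$ closed and
$N\subseteq\omega$ infinite. It is \emph{alive at $p$} if $\cL_p$ is
$N$-essential. For each $i$ fix $h^0_i,h^1_i\in H_i$ with disjoint zero
sets, for instance two functions differing by a small constant.

We first describe, independently of $z$, the possible ways of attaching a
condition to each $s_l$. Its section at $p$ will depend only on
$z,v_1,\dotsc,v_l$. To $s_0$ we attach the condition given by $\cL_p=K_z$
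and $N=\omega$. Let $s_l=t\conc e$, where $t$ has length $m$, and suppose
that $(\cL,N)$ has been attached to $t$. Let $i=\min N$. Fix a finite
cover of $K$ by closed sets $C_j$ of diameter at most $2^{-m}$, and
pairwise disjoint infinite sets $N_{j,k}\subseteq N\setminus\{i\}$, where
$k\in\omega\cup\{\infty\}$. Put
\[ \cM^j=\{(p,x)\in\cL\mid x\in C_j\wedge h^e_i(x)=0\}. \]
There are countably many \emph{options} for $s_l$.

For $k\in\omega$, the option $(j,k)$ is the condition consisting of
$\{(p,x)\in\cM^j\mid x\in E^0_{m,k}\cap E^1_{m,k}\}$ and $N_{j,k}$. Let
$O_{j,k}$ be the set of $p$ at which it is not alive. By Lemma
\ref{lemess}a) we can partition $O_{j,k}$ into clopen subsets of $\Omega$,
depending only on $z,v_1,\dotsc,v_{l-1}$, and assign to each of them a
single witness which works at all its points.

The option $(j,\infty)$ consists of $N_{j,\infty}$ and of the set of all
$(p,x)\in\cM^j$ such that for every $k\in\omega$:
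\begin{enumerate}[1)]
\item if $p\in O_{j,k}$, then $x$ is a common zero of the witness assigned
to $p$;
\item $x\in E^{v_l(k)}_{m,k}$.
\end{enumerate}
Each of these requirements fails on an open set, so this is a condition.

Now fix $z$. We choose options for $s_1,s_2,\dotsc$ in turn so that the
compact set
\[ V_l(z)=\{v\in V\mid\text{the conditions of $s_0,\dotsc,s_l$ are all
alive at }(z,v)\} \]
stays nonempty. Notice that $V_0(z)=V$. At stage $l$, if some option
$(j,k)$ with $k\in\omega$ keeps this set nonempty, we take the first one
in a fixed enumeration. Otherwise we take the first option $(j,\infty)$
which does.

\begin{claim}
In the second case such an option exists.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $v\in V_{l-1}(z)$ and $p=(z,v)$. By the case assumption,
$p\in O_{j,k}$ for all $j$ and all $k\in\omega$. By parts c) and d) of
Lemma \ref{lemess} there is $j$ such that $\cM^j_p$ is
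$\bigl(N_{j,\infty}\cup\bigcup_{k\in\omega}N_{j,k}\bigr)$-essential. By
part c), the set $L$ of those $x\in\cM^j_p$ which satisfy 1) for all $k$
is $N_{j,\infty}$-essential. By the choice of the witnesses, $L$ misses
every $E^0_{m,k}\cap E^1_{m,k}$. So for each $k$ the sets $E^0_{m,k}$ and
$E^1_{m,k}$ split $L$ into two disjoint closed pieces. Applying part e)
repeatedly and then part b), we find $w\in\Can$ such that
$L\cap\bigcap_kE^{w(k)}_{m,k}$ is $N_{j,\infty}$-essential. Replacing
$v_l$ by $w$ changes neither $L$ nor membership in $V_{l-1}(z)$, and makes
the option $(j,\infty)$ alive.
\renewcommand{\qedsymbol}{$\square$ \textit{Claim}}
\end{proof}

Identify $V$ with $\Can$, and let $v(z)$ be the lexicographically least
element of $\bigcap_lV_l(z)$. Let $L_s(z)\subseteq K_z$ be the section at
$(z,v(z))$ of the condition chosen for $s$. These sets are nonempty and
compact, they decrease along branches, their diameters tend to $0$, and
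$L_{t\conc0}(z)\cap L_{t\conc1}(z)=\emptyset$. So letting $c(z,r)$ be the
only point of $\bigcap_mL_{\restr{r}{m}}(z)$, we get an embedding $c_z$.

Let $s=s_l$ have length $m+1$. If the option chosen for $s$ is $(j,k)$
with $k\in\omega$, then i) holds. If it is $(j,\infty)$, then
$(z,v(z))\in O_{j,k}$ for all $k\in\omega$, because
$v(z)\in V_{l-1}(z)$. Hence $L_s(z)$ misses $E^0_{m,k}\cap E^1_{m,k}$ by
1), and is contained in one of these two sets by 2). This gives ii).

It remains to compute the class of $c$. Given a finite sequence of options
and a clopen $U\subseteq V$, the set of $z$ such that all these options
are alive at $(z,v)$ for some $v\in U$ is closed, since $V$ is compact.
Therefore the set of $z$ for which a given finite sequence of options is
chosen is a finite Boolean combination of $\bSigma^0_2$ sets. It follows
that ``$V_l(z)\cap U\neq\emptyset$ for all $l$'' is a $\bPi^0_3$ property
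of $z$, and hence that $z\mapsto v(z)$ is $\bSigma^0_4$-measurable.
Finally, for $U\subseteq K$ open we have $c(z,r)\in U$ if and only if
$L_{\restr{r}{m}}(z)\subseteq U$ for some $m$, and
$\{p\mid\cL_p\subseteq U\}$ is open for every closed $\cL$. Thus $c$ is
$\bSigma^0_4$-measurable.
\end{proof}

\section{Selectors and the Rigidity Theorem}\label{secrigid}

In this section $3\leq\xi<\omega_1$ is fixed. We begin with the usual
uniformization of sets with nonmeager sections, keeping track of the
ranks.

\begin{lemma}\label{lemselect}
Let $\seq{B_m}{m\in\omega}$ be a tame partition of $\Can\times\Can$. There
are tame functions $z\mapsto m(z)$ and $z\mapsto\seq{r^l_z}{l\in\omega}$
such that for every $z$ the points $r^l_z$ are distinct, belong to
$(B_{m(z)})_z$, and agree on their first $2m(z)+2$ digits.
\end{lemma}

\begin{proof}
Decomposing the $B_m$ according to their Borel codes, we include them in a
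tame countable family, well-ordered so that each member is clopen, or the
complement of an earlier member, or a specified countable union of earlier
members. For $s\in{}^{<\omega}2$ write $s\Vdash_zB$ if $B_z$ is comeager
in $\bN_s$. If $B$ is $\bPi^0_\eta$, so is $\{z\mid s\Vdash_zB\}$
\cite[22.22]{Kec}. Hence this relation is tame on our family and its
complements.

For each specified union $B=\bigcup_iB'_i$, the set of $s$ such that
$s\Vdash_z\neg B$ or $\exists i\,(s\Vdash_zB'_i)$ is dense in
${}^{<\omega}2$. Call $r\in\Can$ \emph{$z$-generic} if it has an initial
segment in each of these countably many dense sets. By induction along the
family, for such an $r$ and each member $B$, some initial segment of $r$
forces $B$ if $r\in B_z$, and some initial segment forces $\neg B$ if
$r\notin B_z$. By the Baire Category Theorem, a $z$-generic $r$ therefore
belongs to $B_z$ as soon as one of its initial segments forces $B$.

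Given $s$, build a $z$-generic $r_z(s)\supseteq s$ by always passing to
the first proper extension which lies in the next dense set. The set of
$z$ producing a given finite run of this procedure is a finite Boolean
combination of members of a fixed tame family. So
$(z,s)\mapsto r_z(s)$ is tame. Let $(m,s)$ be the first pair such that
$s\Vdash_zB_m$ and $s$ has length at least $2m+2$, and put $m(z)=m$ and
$r^l_z=r_z(s\conc0^{(l)}\conc1)$.
\end{proof}

A \emph{selector} is a function $a\colon\Can\to K$ with $a(z)\in K_z$ for
all $z$. We want a selector whose points are not sent to one another by a
given map, except for a trivial reason. The second coordinate $F_1$ below
is needed only for Theorem \ref{thpreorders}.

\begin{proposition}\label{propfree}
Let $\seq{D_m}{m\in\omega}$ be a tame partition of $K$, and let
$F=(F_0,F_1)\colon K\setminus D_0\to K\times\Can$ be continuous on $D_m$
for every $m\geq1$. There is a tame selector $a$ such that for every $z$
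one of the following holds:
\begin{enumerate}[i)]
\item $a(z)\notin\dom F$;
\item $F(x)=F(a(z))$ for some $x\in K_z\cap\dom F$ different from $a(z)$;
\item $F_0(a(z))\neq a(w)$ for all $w\neq z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G(x)\in\Can$ be the join of $\pi(F_0(x))$ and $F_1(x)$. Two disjoint
relatively open subsets of a subspace of $K$ extend to disjoint open
subsets of $K$. Passing to complements, for $m\geq1$ and $k\in\omega$ we
find pairs of closed sets, each pair covering $K$, such that
\begin{align*}
E^e_{2m,k}\cap D_m&=\{x\in D_m\mid G(x)(k)=e\}\qquad(e=0,1),\\
E^0_{2m+1,k}\cap D_m&=\{x\in D_m\mid\varphi_k(F_0(x))\leq\pi(x)\},\\
E^1_{2m+1,k}\cap D_m&=\{x\in D_m\mid\varphi_k(F_0(x))\geq\pi(x)\}.
\end{align*}
For $m=0$ let all these sets be $K$. Take $c$ as in Proposition
\ref{propcantor}, apply Lemma \ref{lemselect} to the sets $c^{-1}(D_m)$,
and put $x^l_z=c(z,r^l_z)$. These are distinct points, they depend on
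$(z,l)$ in a tame way, and $Y_z=\{x^l_z\mid l\in\omega\}$ is contained in
$K_z\cap D_{m(z)}$.

\begin{claim}
If $m(z)\geq1$ then $G$ is constant on $Y_z$. Moreover, either $F_0$ is
constant on $Y_z$, or there is $k$ such that $\varphi_k(F_0(x))=z$ for all
$x\in Y_z$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $m=m(z)$. As $Y_z\subseteq c_z(\bN_s)$ for some $s$ of length $2m+2$,
one of the alternatives of Proposition \ref{propcantor} holds for $Y_z$ at
each of the indices $2m$ and $2m+1$. At index $2m$ the first alternative
is impossible, and the second says that $G$ is constant on $Y_z$. At index
$2m+1$ the first alternative gives the required $k$. The second says that
each $\varphi_k\circ F_0-z$ has constant sign on $Y_z$, and then $F_0$ is
constant on $Y_z$ by \eqref{eqsep}.
\renewcommand{\qedsymbol}{$\square$ \textit{Claim}}
\end{proof}

Call $z$ \emph{active} if $m(z)\geq1$ and $F_0$ is injective on $Y_z$. For
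active $z$, let $w(z)$ be the value of $\pi\circ F_0$ on $Y_z$, and let
$k(z)$ be the least $k$ as in the Claim. Write $z\to w$ if $z$ is active,
$w=w(z)\neq z$ and $F_0(Y_z)\cap Y_w\neq\emptyset$. In this case let
$j(z)$ be least such that $x^{j(z)}_w\in F_0(Y_z)$, and let $d(z)$ be the
first digit at which $z$ and $w$ differ. The main point is that the source
of an arrow can be recovered from its target:
\begin{equation}\label{eqback}\tag{$\dagger$}
z\to w\quad\text{implies}\quad z=\varphi_{k(z)}\bigl(x^{j(z)}_w\bigr).
\end{equation}

We colour the resulting graph, refining the usual countable colouring of
the graph of a function \cite{KST}. If no arrow leaves $z$, put
$\col(z)=0$. Otherwise let $\col(z)$ be a positive integer coding, in a
fixed injective way, the tuple $(k(z),j(z),d(z),z(d(z)))$. If $z\to w$
then $\col(z)\neq\col(w)$, since equality would give $z(d(z))=w(d(z))$. By
\eqref{eqback}, two different points with an arrow to the same $w$ have
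different colours.

Suppose first that $\col(z)=0$. If $m(z)=0$, put $a(z)=x^0_z$, so that i)
holds. If $m(z)\geq1$ and $z$ is not active, let $a(z)$ be the first
$x^l_z$ which has the same image under $F_0$ as another point of $Y_z$.
Then ii) holds, because $F_1$ is constant on $Y_z$. If $z$ is active, put
$a(z)=x^0_z$. In these three cases let $Y'_z=\{a(z)\}$.

If $\col(z)=b>0$, let $Y'_z=\{x^l_z\mid l<3^b\}$. Let $a(z)$ be the first
$x\in Y'_z$ such that
\begin{enumerate}[1)]
\item $x\notin F_0(Y'_{z'})$ whenever $z'\to z$ and $\col(z')<b$;
\item if $\col(w(z))<b$, then $F_0(x)\notin Y'_{w(z)}$.
\end{enumerate}
There is at most one such $z'$ of each colour, so 1) excludes fewer than
$3^b/2$ points. Since $F_0$ is injective on $Y_z$, 2) excludes at most
$3^{b-1}$ points. Hence $a(z)$ exists. This definition involves no
recursion, and by \eqref{eqback} the quantifier over $z'$ can be replaced
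by quantifiers over $k,j\in\omega$. Therefore $a$ is tame.

It remains to check iii) for active $z$. Suppose that $F_0(a(z))=a(w)$
with $w\neq z$. As $a(z)\in Y'_z\subseteq Y_z$ and
$a(w)\in Y'_w\subseteq Y_w$, we have $z\to w$. If $\col(w)<\col(z)$ this
contradicts 2) at $z$, and if $\col(z)<\col(w)$ it contradicts 1) at $w$.
\end{proof}

Say that a partial function on $K$ is \emph{$\xi$-piecewise continuous} if
its domain is a countable union of $\bSigma^0_\xi$ subsets of $K$, on each
of which it is continuous. We now let each fibre take care of the function
coded by its index, in the manner of the constructions in \cite{RSW}, and
obtain the Rigidity Theorem.

\begin{theorem}\label{thrigid}
There are a tame set $A\subsetneq K$ and a continuous
$\rho\colon K\to\Can$ such that the sets $A_S=A\cap\rho^{-1}(S)$ have the
following property. If $S,T,U\subseteq\Can$ and
$A_S=f^{-1}(A_T\times U)$ for some $\xi$-piecewise continuous partial
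function $f$ from $K$ to $K\times\Can$, then $S\subseteq T$.
\end{theorem}

\begin{proof}
Using universal sets, fix a continuous $\tau\colon\Can\to\Can$,
$\bSigma^0_\xi$ sets $P_m\subseteq\Can\times K$ and closed sets
$R_m\subseteq\Can\times K\times(K\times\Can)$, for $m\geq1$, with the
following property. As $z$ varies,
\[ \bigl(\tau(z),\seq{(P_m)_z}{m\geq1},\seq{(R_m)_z}{m\geq1}\bigr) \]
runs through all triples formed by a point of $\Can$, a sequence of
$\bSigma^0_\xi$ subsets of $K$, and a sequence of closed subsets of
$K\times(K\times\Can)$.

For $m\geq1$, let $D_m$ be the set of $x\in K$ for which $m$ is least such
that $(\pi(x),x)\in P_m$ and $(R_m)_{\pi(x),x}$ is a singleton. Let $F(x)$
be the element of this singleton, and let $D_0$ be the rest of $K$. Having
a singleton section is a $\bPi^0_2$ property, so the partition is tame.
The function $\restr{F}{D_m}$ has a closed graph and takes values in a
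compactum, so it is continuous. Take $a$ as in Proposition \ref{propfree},
and put $\rho=\tau\circ\pi$ and $A=\{x\in K\mid x=a(\pi(x))\}$. This set
is tame and contains exactly one point of each fibre. The fibres are
infinite, so $A\neq K$.

Let $f,S,T,U$ be as in the statement and let $r\in S$. Choose $z$ such
that $\tau(z)=r$, the sets $(P_m)_z$ are the pieces on which $f$ is
continuous, and $(R_m)_z$ is the closure of the graph of
$\restr{f}{(P_m)_z}$. By continuity, the section of this closure at
$x\in(P_m)_z$ is $\{f(x)\}$. Hence $F$ and $f$ have the same domain and
the same values on $K_z$.

Since $a(z)\in A_S$, we have $F(a(z))\in A_T\times U$. Thus alternative i)
of Proposition \ref{propfree} fails, and $F_0(a(z))=a(w)$ for some $w$
with $\tau(w)\in T$. Alternative ii) fails as well, for it would give a
second point of $K_z$ in $f^{-1}(A_T\times U)\subseteq A$. So iii) holds.
Therefore $w=z$ and $r\in T$.
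\end{proof}

\section{Very bad hierarchies}\label{secbad}

We prove Theorem \ref{thmain} together with its analogue for piecewise
continuous reductions, which holds at the transfinite levels too.

\begin{theorem}\label{thbad}
Let $X$ be a quasi-Polish space containing a strongly
infinite-dimensional compactum. Let $\F=\D_\eta$ with $3\leq\eta<\omega$,
or $\F=\D^\W_\eta$ with $3\leq\eta<\omega_1$. Then
$(\bDelta^0_\eta(\Can),\subseteq)$ embeds into
$(\bSigma^0_\zeta(X),\leq_\F)$ for some $\zeta<\eta\cdot\omega$.
\end{theorem}

\begin{proof}
Take $K\subseteq X$ as in Lemma \ref{lemfibres}, and apply Theorem
\ref{thrigid} with $\xi=\eta+1$. As $\xi\cdot\omega=\eta\cdot\omega$ and
$K\in\bPi^0_2(X)$, the sets $A_S$ with $S\in\bDelta^0_\eta$ lie in a
single class $\bSigma^0_\zeta(X)$ with $\zeta<\eta\cdot\omega$.

Suppose that $S\subseteq T$. The set $\rho^{-1}(S)$ is $\bDelta^0_\eta$ in
$X$. Let $f$ be the identity on this set, and constant with value in
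$K\setminus A$ elsewhere. Then $f\in\D^\W_\eta\subseteq\F$ and
$f^{-1}(A_T)=A_S$.

Conversely, let $f\in\F$ reduce $A_S$ to $A_T$. The set
$E=K\cap f^{-1}(K)$ is $\bSigma^0_\eta$ in $K$, and
$\restr{f}{E}\colon E\to K$ is $\xi$-piecewise continuous. This is clear
if $\F=\D^\W_\eta$, and follows from Theorem \ref{thdec} if $\F=\D_\eta$.
Applying Theorem \ref{thrigid} to the map $x\mapsto(f(x),\vec{0})$ on $E$,
with $U=\Can$, we get $S\subseteq T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
The embedding is the case $\F=\D_n$ of Theorem \ref{thbad}. Singletons
give an antichain of size continuum, and the sets $\bN_{0^{(k)}}$ give an
infinite descending chain. So no finite ordinal can be $\alpha_X$, while
$\alpha_X\leq\omega$ by \cite{MRSS}.
\end{proof}

Since $\D_1\subseteq\D_2\subseteq\D_3$, there are antichains of size
continuum at the first two levels as well. Sending a point to the set of
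its predecessors, we also see that every $\bDelta^0_n$ preorder on $\Can$
embeds into the $\D_n$-hierarchy. In particular
$\pow(\omega)/\mathrm{fin}$ does for all $n\geq3$. With an extra
coordinate, the restriction on the rank of the preorder disappears.

\begin{theorem}\label{thpreorders}
Let $X$ be a quasi-Polish space containing a copy of the Hilbert cube, and
let $\F$ be as in Theorem \ref{thbad}. Every Borel preorder $\preceq$ on
$\Can$ embeds into the Borel subsets of $X$ preordered by $\leq_\F$.
\end{theorem}

\begin{proof}
The Hilbert cube contains every compactum, so we can assume that
$K\times\Can\subseteq X$. Let $A$ and $\rho$ be as in the proof of Theorem
\ref{thbad}. Choose $\nu$ such that $\preceq$ is $\bSigma^0_\nu$, and a
$\bSigma^0_\nu$-complete set $U\subseteq\Can$. Put
$S(r)=\{r'\mid r'\preceq r\}$ and $B_r=A_{S(r)}\times U$.

Suppose that $r\preceq r'$. Take a continuous
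$\theta\colon\Can\times\Can\to\Can$ with $\theta^{-1}(U)=S(r)\times U$.
Let $f(x,u)=(x,\theta(\rho(x),u))$ on $K\times\Can$, and let $f$ be
constant with value outside $B_{r'}$ on the rest of $X$. Then
$f\in\D^\W_3\subseteq\F$ and $f^{-1}(B_{r'})=B_r$.

Conversely, let $f\in\F$ reduce $B_r$ to $B_{r'}$, and fix $u_0\in U$.
Consider the map $x\mapsto f(x,u_0)$, defined for those $x\in K$ at which
its value lies in $K\times\Can$. As before it is $(\eta+1)$-piecewise
continuous, and the preimage of $A_{S(r')}\times U$ under it is
$A_{S(r)}$. By Theorem \ref{thrigid} we get $S(r)\subseteq S(r')$, that
is, $r\preceq r'$.
\end{proof}

\begin{remark}
It is proved in \cite{MR10} that on $\Bai$ the class $\mathsf{B}_\omega$
of functions of finite Baire class induces the same preorder as
$\bigcup_n\D_n$. This fails on the Hilbert cube. There is a bijection
between $\Hil$ and $\Bai$ which is of finite Baire class in both
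directions, so the $\mathsf{B}_\omega$-hierarchy on $\Hil$ is very good.
On the other hand $\bigcup_n\D_n\subseteq\D^\W_\omega$ by Theorem
\ref{thdec}, so this class has antichains of size continuum by Theorem
\ref{thbad}.
\end{remark}

\section{Very good hierarchies in infinite dimension}\label{secgood}

We first show that a Borel $\D_n$-degree of the Baire space is not raised
when one $\bSigma^0_n$-measurable function in a suitable description of it
is replaced by another.

\begin{lemma}\label{lemfactor}
Let $3\leq n<\omega$ and let $B\subseteq\Bai$ be Borel. There are
$C\subseteq\Bai$ and a $\bSigma^0_n$-measurable $g\colon\Bai\to\Bai$ such
that $B=g^{-1}(C)$, and such that $h^{-1}(C)\leq_{\D_n}B$ for every
$\bSigma^0_n$-measurable $h\colon\Bai\to\Bai$.
\end{lemma}

\begin{proof}
We argue by induction on $<_{\D_n}$. If $B\in\{\emptyset,\Bai\}$ take
$C=B$, and if $B$ is any other $\bDelta^0_n$ set take
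$C=\bN_{\langle0\rangle}$.

Suppose that $B\nleq_{\D_n}\neg B$. Then $B'\leq_{\D_n}B$ implies
$B'\leq_\W B$, since otherwise Wadge's Lemma gives
$\neg B\leq_\W B'\leq_{\D_n}B$. So the hypothesis of Theorem \ref{thexp}
holds, and that theorem provides $C$ and $g$.

In the remaining case take a partition $\seq{D_i}{i\in\omega}$ as in
Theorem \ref{thSDP}, and let $C_i$ and $g_i$ work for $B\cap D_i$. Put
$C=\bigoplus_iC_i=\bigcup_ii\conc C_i$, and $g(x)=i\conc g_i(x)$ for
$x\in D_i$. Then $B=g^{-1}(C)$. Given $h$, let $h'(x)$ be $h(x)$ with its
first digit removed. On the $\bDelta^0_n$ set where $h(x)(0)=i$, the set
$h^{-1}(C)$ agrees with
$h'^{-1}(C_i)\leq_{\D_n}B\cap D_i\leq_{\D_n}B$. Gluing the reductions we
get $h^{-1}(C)\leq_{\D_n}B$.
\end{proof}

Our example is a version of Pol's compactum \cite{Pol}, in which the
selector is chosen as in the Low Basis Theorem of Jockusch and Soare
\cite{JS}. Such a selector controls only countably many closed sets. We
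reach all closed sets through the following observation: outside a
zero-dimensional set, every point $y$ has any given code $p$ among the
values $\varphi_k(y)$. This is the topological content of the almost
totality of the continuous degrees \cite{Mil,AIMS}.

\begin{proof}[Proof of Theorem \ref{thexample}]
Let $K$, $\pi$ and $\varphi_k$ be as in Section \ref{secess}, and let
$\delta\colon\Can\to K$ be a continuous surjection. Let $Z\subseteq\Can$
be homeomorphic to $\Bai$, and let $z\mapsto\seq{h^z_i}{i\in\omega}$ be a
continuous surjection from $Z$ onto the Polish space $\prod_iH_i$. The set
\[ Y=\{(z,t)\in Z\times\Can\mid\delta(t)\in K_z\wedge
\forall i\,(h^z_i(\delta(t))=0)\} \]
is closed in $Z\times\Can$, and all its sections $Y_z$ are nonempty. Fix
closed sets $Q_j\subseteq\Can\times\Can$ such that every sequence of
closed subsets of $\Can$ has the form $\seq{(Q_j)_p}{j\in\omega}$.
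Enumerate as $\seq{E_l}{l\in\omega}$ the clopen subsets of $\Can$ together
with the closed sets
\[ M_{k,j}=\{t\in\Can\mid\varphi_k(\delta(t))\in\Can\wedge
(\varphi_k(\delta(t)),t)\in Q_j\}. \]

For $z\in Z$ put $Y^0_z=Y_z$. Let $Y^{l+1}_z=Y^l_z\cap E_l$ if this is
nonempty, and $Y^{l+1}_z=Y^l_z$ otherwise. A point of the nonempty set
$\bigcap_lY^l_z$ lies in $E_l$ exactly when the first case occurs at step
$l$. So there is just one such point, which we call $\sigma(z)$. The first
$l+1$ steps depend only on which finite intersections of $E_0,\dotsc,E_l$
meet $Y_z$, and these are closed properties of $z$. Therefore
\begin{equation}\label{eqlow}\tag{$\ddagger$}
\sigma^{-1}(E_l)\in\bDelta^0_2(Z)\quad\text{for every }l.
\end{equation}
In particular $\sigma$ and $\delta\circ\sigma$ are of Baire class $1$, so
their graphs are $\bPi^0_2$. Since $\pi(\delta(\sigma(z)))=z$, the sets
$P'=\sigma(Z)$ and $P=\delta(P')$ are homeomorphic to these graphs, and
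hence are Polish.

The space $P$ is not countable-dimensional. Indeed, suppose that
$P=\bigcup_iP_i$ with each $P_i$ zero-dimensional. Two disjoint closed
subsets of $K$ can be separated by a closed set which misses a given
zero-dimensional subspace \cite[Section 1.2]{Eng}, so there are
$h_i\in H_i$ with no zero in $P_i$. If $z$ codes this sequence, then
$\delta(\sigma(z))$ lies in no $P_i$, a contradiction.

By a theorem of Lelek (see \cite{Pol}), every Polish space has a
metrizable compactification with countable-dimensional remainder. Let $X$
be such a compactification of $P$. It is not countable-dimensional.

Fix $3\leq n<\omega$ and a Borel set $A\subseteq X$. Say that $A$ is
\emph{flat} on $D\subseteq X$ if there are a continuous
$f\colon D\to\Bai$ and a set $B\subseteq\Bai$ such that
$A\cap D=f^{-1}(B)$ and $B\leq_{\D_n}A$. A nonempty zero-dimensional
Polish space is homeomorphic to a retract of $\Bai$. Hence $A$ is flat on
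every nonempty zero-dimensional $\bPi^0_2$ subset of $X$.

\begin{claim}
There is $p\in\Can$ such that $A$ is flat on
$X_k=\{y\in P\mid\varphi_k(y)=p\}$ for every $k$.
\end{claim}

\begin{proof}[Proof of the Claim]
As $P'$ is zero-dimensional and Polish, there are continuous
$e\colon P'\to\Bai$ and $q\colon\Bai\to P$ with
$q\circ e=\restr{\delta}{P'}$. Put $B=q^{-1}(A)$, so that $B\leq_\W A$,
and take $C$ and $g$ as in Lemma \ref{lemfactor}.

Each of the $\bSigma^0_n$ sets $(g\circ e)^{-1}(\bN_s)$ is the trace on
$P'$ of a set built from closed or open subsets of $\Can$ by $n-1$
alternating layers of countable unions and intersections, the outermost
being a union. Choose $p$ such that the countably many closed or open sets
involved are among the $(Q_j)_p$ and their complements. The set
\[ Z_k=\pi(X_k)=\{z\in Z\mid\varphi_k(\delta(\sigma(z)))=p\} \]
is $\bPi^0_2$ in $Z$. For $z\in Z_k$ we have $\sigma(z)\in(Q_j)_p$ if and
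only if $\sigma(z)\in M_{k,j}$. By \eqref{eqlow}, the preimage of $\bN_s$
under $\restr{(g\circ e\circ\sigma)}{Z_k}$ is then built by the same $n-1$
layers from $\bDelta^0_2$ subsets of $Z_k$, and so it is $\bSigma^0_n$ in
$Z_k$. Since $n\geq3$, extending this function by a constant gives a
$\bSigma^0_n$-measurable $g_k\colon Z\to\Bai$.

Identify $Z$ with $\Bai$. By the choice of $C$ we have
$g_k^{-1}(C)\leq_{\D_n}B\leq_\W A$. For $y\in X_k$ and $z=\pi(y)$ we have
$y=\delta(\sigma(z))$, and hence
\[ z\in g_k^{-1}(C)\iff e(\sigma(z))\in B\iff y\in A. \]
So $\restr{\pi}{X_k}$ shows that $A$ is flat on $X_k$.
\renewcommand{\qedsymbol}{$\square$ \textit{Claim}}
\end{proof}

In $P\setminus\bigcup_kX_k$ the sets $\{y\mid\varphi_k(y)<p\}$ are clopen,
and by \eqref{eqsep} they form a basis. Thus $X\setminus\bigcup_kX_k$ is
countable-dimensional. Every zero-dimensional subspace of $X$ is contained
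in a zero-dimensional $\bPi^0_2$ set \cite[Section 1.2]{Eng}, and each
$X_k$ is $\bPi^0_2$ in $X$. So $X$ is covered by countably many
$\bPi^0_2$ sets on which $A$ is flat. Flatness passes to subsets, so there
is a $\bDelta^0_3$-partition $\seq{D_i}{i\in\omega}$ of $X$ with $A$ flat
on each $D_i$, say by $f_i$ and $B_i$. The map equal to $i\conc f_i(x)$ on
$D_i$ shows that $A\leq_{\D_n}\bigoplus_iB_i$, and gluing the reductions
of the $B_i$ to $A$ gives $\bigoplus_iB_i\leq_{\D_n}A$.

Every Borel subset of $X$ is therefore $\D_n$-equivalent to a Borel subset
of $\Bai$, and the same functions witness the equivalence of the
complements. Hence the $\D_n$-hierarchy on $X$ is very good. The levels
$\xi\geq\omega$ are covered by \cite{MRSS}, so $\alpha_X\leq3$.
\end{proof}

Thus the hypothesis of Theorem \ref{thmain} cannot be weakened to the
failure of countable-dimensionality, even for compacta. We do not know
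whether there is a Polish space with $3<\alpha_X<\omega$.

\end{document}
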